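\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\epsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Quantized Width of a Set:\\ Optimal Distortions for Dithered Random Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

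\begin{document}
\maketitle

\begin{abstract}
How many quantized random measurements does it take to preserve the distances within a given set $\K\subset\R^N$?

We study this question for a sub-Gaussian projection on $\R^M$ followed by a uniform dither and a scalar quantizer of resolution $\delta$. Jacques proved that $M\gtrsim\delta^{-2}\eps^{-5}w(\K)^2$ measurements give distortion $\eps$, where $w$ is the Gaussian mean width. For binary maps, later work reached the order $\eps^{-4}$ up to logarithms, against a lower bound of order $\eps^{-3}$.

First, we show that $M\gtrsim\delta^{-2}\eps^{-3}w(\K)^2$ is enough, and that this is optimal. The same argument shows that $M\gtrsim\eps^{-3}w(\K)^2$ Gaussian hyperplanes tessellate any subset of the sphere uniformly. Second, for Gaussian projections, we determine the required $M$ up to absolute constants for each individual set, in terms of a chaining functional that we call the quantized width. This covers all bounded sets when the distortion is purely additive, and all bounded connected sets when a multiplicative distortion is also allowed. Finally, we find the optimal decay of the bias caused by non-Gaussian entries.
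\end{abstract}

\section{Introduction}

A random projection can preserve the geometry of a low-complexity set in few dimensions, but its output must be quantized before it is stored. A standard way to do this is the mapping
\begin{equation}\label{eq:map}
A(x):=\mathcal Q(\Phi x+\xi),\qquad \mathcal Q(t):=\delta\lfloor t/\delta\rfloor,
\end{equation}
where $\Phi\in\R^{M\times N}$ is random, the \emph{dither} $\xi$ is uniform on $[0,\delta]^M$, and $\mathcal Q$ acts on each component. Distances are then estimated by $\D(x,y):=\frac1M\|A(x)-A(y)\|_1$.

Following a result on finite sets \cite{J15}, Jacques \cite[Prop.~1]{J17} analyzed this estimator on an arbitrary bounded set $\K$, for matrices with i.i.d.\ symmetric sub-Gaussian entries of unit variance. He showed that if $M\gtrsim\delta^{-2}\eps^{-5}w(\K)^2$, then with high probability
\begin{equation}\label{eq:jacques}
\big|\D(x,y)-\sqrt{2/\pi}\,\|x-y\|\big|\leq\big(\eps+\tfrac{\kappa}{\sqrt{K_0}}\big)\|x-y\|+c\,\eps\delta
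\end{equation}
for all $x,y\in\K$ whose difference is \emph{anti-sparse of level $K_0$}, that is, $K_0\|x-y\|_\infty^2\leq\|x-y\|^2$. The constant $\kappa$ vanishes for Gaussian entries. Jacques and Cambareri \cite{JC17} extended this kind of embedding to matrices with a restricted isometry property, at the cost $\eps^{-6}$ for general sets.

The sharpest estimates so far concern binary maps. For $x\mapsto\sign(\Phi x)$ with $\Phi$ Gaussian and $\K\subset\mathbb S^{N-1}$, Plan and Vershynin \cite{PV14} needed $M\gtrsim\eps^{-6}w(\K)^2$. Oymak and Recht \cite{OR15} improved this to
\begin{equation}\label{eq:OR}
M\gtrsim\eps^{-2}\,\mathcal H(\K,\theta)+\eps^{-3}\,w\big((\K-\K)\cap\theta\B^N\big)^2,
\end{equation}
where $\mathcal H$ is the Kolmogorov entropy and $\theta$ is $\eps$ divided by a logarithmic factor. Dirksen, Mendelson and Stollenwerk \cite{DMS22} proved an analogue for shifted hyperplanes. They showed that its first term is needed for certain finite sets, and its second term for convex bodies. Dirksen and Strachan \cite{DS25} then built subsets of the sphere that require $\eps^{-3}w(\K)^2$ hyperplanes. In terms of $w(\K)$, however, the entropy term in \eqref{eq:OR} can be as large as $\eps^{-4}w(\K)^2$, as it is for compressible vectors. To our knowledge, the order $\eps^{-3}$ was known for all sets only for weaker properties, and up to logarithms. Examples are the comparison of distances up to constant or logarithmic factors \cite{DM21} and signal recovery \cite{JMPS21}.

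\medskip\noindent\textbf{Contributions:} We prove that
\begin{itemize}
\item[\emph{(i)}] the exponent $5$ of \cite{J17} can be replaced by $3$ with no logarithmic factor, and $3$ is optimal;
\item[\emph{(ii)}] for Gaussian matrices, a \emph{quantized width} $W_\eps(\K)$, together with the width that governs the unquantized projection, determines the required $M$ set by set;
\item[\emph{(iii)}] for structured sets, such as bounded sparse vectors, the factor $\log(1/\eps)$ in \cite{J17} can be removed;
\item[\emph{(iv)}] the bias $1/\sqrt{K_0}$ in \eqref{eq:jacques} can be replaced by the optimal $1/K_0$, which answers a question left open in \cite[Sec.~3.1]{J17};
\item[\emph{(v)}] $\eps^{-3}w(\K)^2$ Gaussian hyperplanes suffice for every subset of the sphere, which matches \cite{DS25}.
\end{itemize}

\noindent\textbf{Methodology:} As in \cite{PV14,J17,OR15,DMS22}, we treat a net of $\K$ and the perturbations of its points separately. Both parts are handled differently here. On the net, we replace the union bound by chaining, using the fact that the quantization errors of two points at distance $s\delta$ differ by $O(\sqrt s)$ in $L_2$. This gains a factor $\eps$. For the perturbations, we weight each measurement according to its distance from the nearest threshold, which removes the logarithms. The lower bound rests on the decomposition theorem for empirical processes \cite{BM22,T21}, a consequence of the Bernoulli theorem \cite{BL14}. It also uses the idea of \cite{DMS22} of acting on the measurements closest to a threshold, which we carry out without convexity.

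\medskip\noindent\textbf{Paper organization:} Sec.~\ref{sec:frame} sets up the model and the quantized width. The results are stated in Sec.~\ref{sec:main} and discussed in Sec.~\ref{sec:disc}. Sec.~\ref{sec:upper} and Sec.~\ref{sec:lower} prove the upper and lower bounds, and the appendices contain the auxiliary proofs.

\paragraph*{Conventions:} We write $\|\cdot\|$ for the Euclidean norm, $\B^N$ for its closed unit ball and $\ind$ for an indicator. The vector $g$ is standard Gaussian. For a bounded nonempty $T\subset\R^N$, we set $w(T):=\E\sup_{h\in T}|\scp gh|$ and $\|T\|:=\sup_{h\in T}\|h\|$, and $\mathcal H(T,r)$ is the logarithm of the size of a smallest $r$-net. A set is $r$-separated if its distinct points are at distance at least $r$. A maximal $r$-separated subset is an $r$-net. The constants $C,c>0$ and those hidden in $\lesssim$ and $\simeq$ depend only on the sub-Gaussian parameter $\alpha$ below, so they are absolute for Gaussian matrices. A statement holds with probability at least $p$ if it holds on an event of probability at least $p$.

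\section{Quantized Mapping and Quantized Width}\label{sec:frame}

The rows $\varphi_1,\dots,\varphi_M$ of $\Phi$ are independent of $\xi$. They are independent copies of a centered vector $\varphi$ such that
\[
\E\scp\varphi h^2=\|h\|^2\quad\text{and}\quad\|\scp\varphi h\|_{\psi_2}\leq\alpha\|h\|\qquad\text{for all }h\in\R^N.
\]
This includes the matrices of \cite{J17}. Put
\[
\LL(h):=\tfrac1M\|\Phi h\|_1,\qquad\mu(h):=\E|\scp\varphi h|.
\]
H\"older's inequality gives $c\|h\|\leq\mu(h)\leq\|h\|$, and $\mu(h)=\sqrt{2/\pi}\,\|h\|$ in the Gaussian case. Since $\mathcal Q$ is monotone and $\E\mathcal Q(t+\xi_i)=t$, we have, as in \cite{J17},
\begin{equation}\label{eq:unbiased}
\E_\xi\D(x,y)=\LL(x-y),\qquad\E\D(x,y)=\mu(x-y).
\end{equation}
We consider two embedding properties:
\begin{align}
|\D(x,y)-\mu(x-y)|&\leq\eps\delta&&\text{for all }x,y\in\K,\tag{$\oplus$}\label{eq:add}\\
|\D(x,y)-\mu(x-y)|&\leq\eps\|x-y\|+\eps\delta&&\text{for all }x,y\in\K.\tag{$\otimes$}\label{eq:mix}
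\end{align}
The second is the quasi-isometry of \cite{J17}, and the first is stronger.

Recall Talagrand's functional for a (pseudo-)metric space $(T,\rho)$,
\[
\gamma_2(T,\rho):=\inf\,\sup_{t\in T}\,\sum_{n\geq0}2^{n/2}\rho(t,T_n),
\]
where the infimum runs over subsets $T_n\subset T$ with $|T_0|=1$ and $|T_n|\leq2^{2^n}$.

\begin{definition}[Quantized width]
For $\eps\in(0,1)$, the quantized width of a bounded set $\K$ is
\[
W_\eps(\K):=\gamma_2(\K,\rho_\eps),\qquad
\rho_\eps(x,y):=\min\Big\{1,\ \sqrt{\frac{\|x-y\|}\delta},\ \frac{\|x-y\|}{\delta\sqrt\eps}\Big\}.
\]
With $\K^\circ:=\big\{\frac{x-y}{\delta+\|x-y\|}:x,y\in\K\big\}$, we also set
\[
\CC_\oplus(\K,\eps):=W_\eps(\K)^2+\delta^{-2}w(\K-\K)^2,\qquad
\CC_\otimes(\K,\eps):=W_\eps(\K)^2+w(\K^\circ)^2.
\]
\end{definition}

The function $\rho_\eps$ is a metric, being a concave nondecreasing function of the distance. It is linear below the target accuracy $\eps\delta$, follows a square root between $\eps\delta$ and $\delta$, and is constant beyond $\delta$. Clearly $\CC_\otimes\leq\CC_\oplus$, and
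\begin{equation}\label{eq:scale}
W_\eps\leq W_{\lambda\eps}\leq\lambda^{-1/2}W_\eps\qquad(0<\lambda\leq1).
\end{equation}

We use the following properties of $\gamma_2$. For (P1)--(P3) see \cite[Ch.~2]{T21}. Property (P4) is \cite[Thms.~3.2 and 3.5]{D15}, with the discrete metric as second metric. Property (P5) is proved in App.~\ref{app:glue}.
\begin{itemize}
\item[(P1)] $\diam_\rho T\leq2\gamma_2(T)$, and $\gamma_2(S)\leq2\gamma_2(T)$ if $S\subset T$. For the sum of two metrics, $\gamma_2(S\times T)\lesssim\gamma_2(S)+\gamma_2(T)$.
\item[(P2)] If $T$ is $r$-separated, then $r\sqrt{\log|T|}\lesssim\gamma_2(T)$. If $\mathcal N(s)$ are the covering numbers of $(T,\rho)$, then $\gamma_2(T)\lesssim\int_0^{\diam_\rho T}\sqrt{\log\mathcal N(s)}\,ds$.
\item[(P3)] For $T\subset\R^N$, $\gamma_2(T,\|\cdot\|)\simeq w(T-T)=2\,\E\sup_{h\in T}\scp gh$. If $0\in T$, this is also $\simeq w(T)$.
\item[(P4)] Suppose that $\PP\big(|X_s-X_t|>\sqrt v\,\rho(s,t)+bv\big)\leq2e^{-v}$ for all $s,t\in T$ and $v>0$, where either $T$ is finite, or $b=0$ and the process is separable. Then for $t_0\in T$ and $u\geq1$, with probability at least $1-e^{-u}$,
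\[
\sup_t|X_t-X_{t_0}|\lesssim\gamma_2(T,\rho)+\sqrt u\,\diam_\rho T+b\,(\log|T|+u).
\]
The last term is absent if $b=0$.
\item[(P5)] If $\G\subset T$ is finite and $T=\bigcup_{z\in\G}T_z$, with $z\in T_z$ and $\diam_\rho T_z\leq D$, then
\[
\gamma_2(T)\lesssim\gamma_2(\G)+D\sqrt{\log|\G|}+\max_{z\in\G}\gamma_2(T_z).
\]
\end{itemize}

\section{Main Results}\label{sec:main}

\subsection{Number of Measurements for a Given Set}

\begin{proposition}[Sufficient condition]\label{prop:upper}
Let $\K\subset\R^N$ be bounded, $\eps\in(0,1)$ and $\Delta:=\diam(\K)/\delta$.
\begin{itemize}
\item[(a)] If $M\geq C\eps^{-2}\CC_\oplus(\K,\eps)$, then \eqref{eq:add} holds with probability at least $1-Ce^{-c\eps^2M/\sigma^2}$, where $\sigma^2:=\eps+\Delta+\Delta^2$.
\item[(b)] If $M\geq C\eps^{-2}\CC_\otimes(\K,\eps)$, then \eqref{eq:mix} holds with probability at least $1-Ce^{-c\eps^2M/\sigma^2}$, where $\sigma^2:=\eps+\min(1,\Delta)\leq2$.
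\end{itemize}
\end{proposition}

For Gaussian matrices these conditions cannot be weakened.

\begin{proposition}[Necessary condition]\label{prop:lower}
There are absolute constants $\eps_0,p_0,c>0$ with the following property. Let $\Phi$ be standard Gaussian, $\K\subset\R^N$ bounded, $0<\eps\leq\eps_0$ and $M\geq1/\eps$.
\begin{itemize}
\item[(a)] If \eqref{eq:add} holds with probability at least $1-p_0$, then $M\geq c\,\eps^{-2}\CC_\oplus(\K,\eps)$.
\item[(b)] If $\K$ is connected and \eqref{eq:mix} holds with probability at least $1-p_0$, then $M\geq c\,\eps^{-2}\CC_\otimes(\K,\eps)$.
\end{itemize}
\end{proposition}

The assumption $M\geq1/\eps$ says that the grid $\frac\delta M\Z$, in which $\D$ takes its values, is at least as fine as the requested accuracy.

Let $M_\oplus$ be the least integer from which on \eqref{eq:add} holds with probability at least $1-p_0$, and define $M_\otimes$ likewise. In both cases of Prop.~\ref{prop:upper}, (P1) and (P3) give $\sigma^2\lesssim\eps+\CC$. Hence, for Gaussian matrices and $\eps\leq\eps_0$,
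\begin{align*}
M_\oplus+\eps^{-1}&\simeq\eps^{-2}\,\CC_\oplus(\K,\eps)+\eps^{-1}&&\text{for every bounded }\K,\\
M_\otimes+\eps^{-1}&\simeq\eps^{-2}\,\CC_\otimes(\K,\eps)+\eps^{-1}&&\text{for every bounded connected }\K.
\end{align*}

\subsection{Optimal Quasi-Isometric Embedding}

To return to the form \eqref{eq:jacques}, we compare $\mu$ with its Gaussian value. The next result is proved in App.~\ref{app:bias}. For Rademacher entries it was obtained by Yu \cite{Y26}.

\begin{proposition}[Non-Gaussian bias]\label{prop:bias}
Let $\varphi$ have i.i.d.\ symmetric entries with unit variance and fourth moment $m_4$. Then, with an absolute constant $C$,
\[
\big|\mu(h)-\sqrt{2/\pi}\,\|h\|\big|\leq C\,m_4\,\|h\|_\infty^2/\|h\|\qquad\text{for all }h\neq0.
\]
\end{proposition}

Following \cite{OR15,J17}, call $\K$ \emph{structured} with parameter $\bar w$ if, for all $r>0$,
\[
\mathcal H(\K,r)\leq\bar w^2\log(1+\|\K\|/r)\qquad\text{and}\qquad w\big((\K-\K)\cap r\B^N\big)\leq r\bar w.
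\]

\begin{corollary}\label{cor:main}
Let $\Phi$ have i.i.d.\ symmetric sub-Gaussian entries of unit variance, and let $\eps\in(0,1)$. Assume that
\begin{equation}\label{eq:general}
M\geq C\,\delta^{-2}\eps^{-3}\,w(\K)^2,
\end{equation}
or that $\K$ is structured and
\begin{equation}\label{eq:structured}
M\geq C\,\eps^{-2}\,\bar w^2\log(1+\|\K\|/\delta).
\end{equation}
Then, with probability at least $1-Ce^{-c\eps^2M}$, for all $K_0>0$ and all $x,y\in\K$ with $x-y$ anti-sparse of level $K_0$,
\[
\big|\D(x,y)-\sqrt{2/\pi}\,\|x-y\|\big|\leq\Big(\eps+\frac C{K_0}\Big)\|x-y\|+\eps\delta.
\]
The term $C/K_0$ is absent for Gaussian entries. Under \eqref{eq:general}, the purely additive property \eqref{eq:add} also holds, with the probability given in Prop.~\ref{prop:upper}(a).
\end{corollary}

For comparison, the condition for structured sets in \cite{J17} has the factor $\log(1+\|\K\|/(\delta\eps^{3/2}))$.

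\subsection{Binary Embedding}

Let $d_{\rm H}(x,y)$ be the fraction of indices $i$ with $\sign\scp{\varphi_i}x\neq\sign\scp{\varphi_i}y$, and let $d_{\mathbb S}(x,y):=\frac1\pi\arccos\scp xy$.

\begin{corollary}\label{cor:binary}
Let $\Phi$ be standard Gaussian, $\K\subset\mathbb S^{N-1}$ and $\eps\in(0,1)$. Assume $M\geq C\eps^{-2}W_\eps(\K)^2$, with $W_\eps$ computed for $\delta=1$. This holds in particular if $M\geq C'\eps^{-3}w(\K)^2$. Then, with probability at least $1-Ce^{-c\eps^2M}$,
\[
|d_{\rm H}(x,y)-d_{\mathbb S}(x,y)|\leq\eps\qquad\text{for all }x,y\in\K.
\]
\end{corollary}

By \cite[Thm.~1.4]{DS25}, the bound $\eps^{-3}w(\K)^2$ is optimal up to a constant.

\section{Discussions and Perspectives}\label{sec:disc}

\noindent\textbf{Optimality of Corollary~\ref{cor:main}:} If $\diam\K\leq2\eps\delta$, then $\rho_\eps(x,y)\simeq\|x-y\|/(\delta\sqrt\eps)$ on $\K$. So $W_\eps(\K)^2\simeq w(\K-\K)^2/(\delta^2\eps)$, and Prop.~\ref{prop:lower} shows that \eqref{eq:general} is sharp.

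It is also sharp for the compressible vectors $\K=\{x\in\B^N:\|x\|_1\leq\sqrt s\}$, with $s\geq1$, $\delta=1$ and $N\geq s\eps^{-4}$. This set has $w(\K)^2\lesssim s\log(2N/s)$. It contains the $\lfloor s/\eps^2\rfloor$-sparse vectors of $\eps\B^N$, whose squared mean width is of that same order \cite[Sec.~2]{PV13}. Therefore
\[
M_\oplus\simeq M_\otimes\simeq\eps^{-3}\,s\log(2N/s).
\]

Next, let $\K$ be a centered ball of radius $d\geq2\eps\delta$ in an $n$-dimensional subspace. Applying (P2) to a maximal $\min(d/2,\delta)$-separated subset gives $W_\eps(\K)^2\gtrsim n\log(1+d/\delta)$. So \eqref{eq:structured} is sharp, including its logarithm. Finally, the Bernoulli example of \cite[Sec.~3.1]{J17} has a bias of order at least $1/K_0$.

\medskip\noindent\textbf{Comparison with entropy bounds:} Take $\delta=1$. By (P5), for every $\theta>0$,
\[
W_\eps(\K)^2\lesssim\mathcal H(\K,\theta)+\eps^{-1}w\big((\K-\K)\cap\theta\B^N\big)^2.
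\]
The condition of Cor.~\ref{cor:binary} is thus never more demanding than \eqref{eq:OR}, up to a constant.

\medskip\noindent\textbf{Consistency width:} If $A(x)=A(y)$, then \eqref{eq:add} and $\mu\gtrsim\|\cdot\|$ force $\|x-y\|\lesssim\eps\delta$. For $\eta<\delta$, it follows that $M\gtrsim\delta\eta^{-3}w(\K)^2$ measurements keep consistent vectors within distance $\eta$, with no anti-sparsity assumption. The corresponding exponent in \cite[Prop.~2]{J17} is $4$. Up to logarithms, this rate was known from recovery results \cite{DM21,JMPS21}, and it is optimal for one-bit measurements \cite{CMY26}.

\medskip\noindent\textbf{Limits of the characterization:} Prop.~\ref{prop:lower} does not extend to all sub-Gaussian matrices. For $\pm1$ entries and $\K=\{x:\|x\|_1\leq\eps\delta/10\}$, only the measurements whose dither lies within $\eps\delta/10$ of a threshold can vary on $\K$. Hence $M\simeq1/\eps$ suffices for every $N$, whereas $W_\eps(\K)^2\simeq\eps\log N$.

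Connectedness cannot simply be dropped from Prop.~\ref{prop:lower}(b) either. On $\K=\{2j\delta/\eps:1\leq j\leq n\}\subset\R$, the quantization error is at most $\delta\leq\frac\eps2|x-y|$. Hence $M\simeq\eps^{-2}$ gives \eqref{eq:mix}, whereas $W_\eps(\K)^2\simeq\log n$. We do not determine $M_\otimes$ for general disconnected sets.

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

By rescaling, we take $\delta=1$. In view of \eqref{eq:scale}, it is enough to assume $M\geq\eps^{-2}\CC$, where $\CC$ is $\CC_\oplus$ or $\CC_\otimes$, and to prove the embedding with $C\eps$ in place of $\eps$, with failure probability $Ce^{-u}$. Here
\[
k:=\eps M,\qquad u:=\eps^2M/\sigma^2\leq k.
\]
We may assume $u\geq1$, since otherwise the claim is empty.

We choose a net, control $\D-\LL$ on it, extend this control to $\K$, and finally compare $\LL$ with $\mu$.

\paragraph*{\em (i) The net:} Let $\G$ be a maximal $\eps$-separated subset of $\K$, and let $T_z:=(\K-z)\cap\eps\B^N$ for $z\in\G$. On $\G$ we have $\rho_\eps(x,y)^2=\min(1,\|x-y\|)\geq\eps$. On $z+T_z$ we have $\rho_\eps(x,y)\geq\|x-y\|/(2\sqrt\eps)$. Since $W_\eps(\K)\leq\eps\sqrt M$, properties (P1)--(P3) give
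\begin{equation}\label{eq:net}
\gamma_2(\G,\rho_\eps)\lesssim\eps\sqrt M,\qquad\log|\G|\lesssim k,\qquad w(T_z)\lesssim\eps\sqrt k.
\end{equation}

\paragraph*{\em (ii) Chaining on the net:} For one row $\varphi$ and one dither $\zeta$, uniform on $[0,1]$, define the residual
\[
R_{x,y}(\varphi,\zeta):=\big|\lfloor\scp\varphi x+\zeta\rfloor-\lfloor\scp\varphi y+\zeta\rfloor\big|-|\scp\varphi{x-y}|.
\]
Then $\D(x,y)-\LL(x-y)=Z_{x,y}/M$, where $Z_{x,y}:=\sum_iR_{x,y}(\varphi_i,\xi_i)$. The residual is symmetric in $(x,y)$. By \eqref{eq:unbiased} and the triangle inequality,
\begin{equation}\label{eq:resid}
|R_{x,y}|\leq1,\qquad R_{x,x}=0,\qquad\E R_{x,y}=0,\qquad\E|R_{x,y}-R_{x',y}|\leq2\|x-x'\|.
\end{equation}
It follows that $\E|R_{x,y}-R_{x',y}|^2\leq4\min(1,\|x-x'\|)$. For points of $\G$, this yields
\[
\|R_{x,y}-R_{x',y'}\|_{L_2}\leq2\rho_\eps(x,x')+2\rho_\eps(y,y').
\]
By Bernstein's inequality, the process $Z$ on $\G\times\G$ satisfies the hypothesis of (P4), with $b=C$ and the metric $C\sqrt M\,(\rho_\eps(x,x')+\rho_\eps(y,y'))$. It vanishes on the diagonal, and $\diam_{\rho_\eps}\G\leq\sigma$. With probability at least $1-e^{-u}$, therefore,
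\begin{equation}\label{eq:onnet}
\max_{x,y\in\G}|Z_{x,y}|\lesssim\sqrt M\,\gamma_2(\G,\rho_\eps)+\sigma\sqrt{Mu}+\log|\G|+u\lesssim\eps M.
\end{equation}

\paragraph*{\em (iii) Extension to $\K$:} The following lemma, proved in App.~\ref{app:cross}, counts the thresholds that a small perturbation can reach.

\begin{lemma}[Threshold crossings]\label{lem:cross}
Let $T\subset\eps\B^N$ and $v\geq1$. Let $\tau_1,\dots,\tau_M\geq0$ be i.i.d.\ and independent of $\Phi$, with $\PP(\tau_1\leq t)\leq2t$ for all $t\geq0$. With probability at least $1-3e^{-v}$, every $h\in T$ satisfies
\[
\big|\{i:|\scp{\varphi_i}h|\geq\tau_i\}\big|\lesssim\eps M+\eps^{-2}w(T)^2+v,\qquad
\|\Phi h\|\lesssim w(T)+\eps\sqrt M+\eps\sqrt v.
\]
\end{lemma}

Fix $z\in\G$, and let $U_i$ be the fractional part of $\scp{\varphi_i}z+\xi_i$. Given $\Phi$, the $U_i$ are i.i.d.\ uniform on $[0,1)$, so they are independent of $\Phi$. With $\tau_i:=\min(U_i,1-U_i)$,
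\[
|A_i(z+h)-A_i(z)|=\big|\lfloor U_i+\scp{\varphi_i}h\rfloor\big|\leq|\scp{\varphi_i}h|+\ind\big[|\scp{\varphi_i}h|\geq\tau_i\big].
\]
Apply Lemma~\ref{lem:cross} to each $T_z$ with $v=\log|\G|+k\lesssim k$, and use \eqref{eq:net} and $\LL(h)\leq\|\Phi h\|/\sqrt M$. By a union bound, with probability at least $1-3e^{-k}$,
\begin{equation}\label{eq:local}
\D(z+h,z)+\LL(h)\lesssim\eps\qquad\text{for all }z\in\G,\ h\in T_z.
\end{equation}
Every point of $\K$ has the form $z+h$, and both $\D$ and $\LL$ satisfy the triangle inequality. Hence \eqref{eq:onnet} and \eqref{eq:local} give $|\D(x,y)-\LL(x-y)|\lesssim\eps$ for all $x,y\in\K$.

\paragraph*{\em (iv) The linear part:} We have $\big\||\scp\varphi h|-|\scp\varphi{h'}|\big\|_{\psi_2}\leq\alpha\|h-h'\|$. So the increments of $\LL-\mu$ have $\psi_2$-norm $\lesssim\|h-h'\|/\sqrt M$. For a bounded $T\ni0$, (P3) and (P4) give, with probability at least $1-e^{-u}$,
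\[
\sup_{h\in T}|\LL(h)-\mu(h)|\lesssim\frac{w(T)+\|T\|\sqrt u}{\sqrt M}.
\]
Take $T=\K-\K$ in case (a) and $T=\K^\circ$ in case (b). In both cases $w(T)\leq\eps\sqrt M$ and $\|T\|\leq\sigma$, so the supremum is $\lesssim\eps$. As $\LL$ and $\mu$ are homogeneous, the proposition follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $\rho_\eps(x,y)\leq\|x-y\|/(\delta\sqrt\eps)$, (P3) gives
\[
\CC_\otimes\leq\CC_\oplus\lesssim\delta^{-2}\eps^{-1}w(\K)^2.
\]

Now let $\K$ be structured, with at least two points, and put $a:=\|\K\|/\delta$. Its definition forces $\bar w\geq\sqrt{2/\pi}$. Since $\rho_\eps(x,y)^2\leq\min(1,\|x-y\|/\delta)$, (P2) gives
\[
W_\eps(\K)\lesssim\bar w\int_0^{\min(1,\sqrt{2a})}\sqrt{\log(1+a/s^2)}\,ds\lesssim\bar w\sqrt{\log(1+a)}.
\]
If $a\leq1$, then $w(\K^\circ)\leq w(\K-\K)/\delta\leq2a\bar w$. If $a>1$, split $\K^\circ$ according to whether $\|x-y\|/\delta$ lies in $[0,1]$, $(1,2]$, $(2,4]$, and so on. This gives $J\lesssim\log(1+a)$ subsets of $\B^N$, each of mean width at most $2\bar w$. By Gaussian concentration, $w(\K^\circ)\leq2\bar w+\sqrt{2\log J}$. In both cases $\CC_\otimes\lesssim\bar w^2\log(1+a)$.

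The corollary now follows from Prop.~\ref{prop:upper} and Prop.~\ref{prop:bias}, as $m_4\lesssim1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Keep step (i), with $\sigma^2=2$. The function
\[
R_{x,y}:=\ind[\sign\scp\varphi x\neq\sign\scp\varphi y]-d_{\mathbb S}(x,y)
\]
satisfies \eqref{eq:resid}, because $d_{\mathbb S}(x,x')\leq\|x-x'\|/2$. So step (ii) gives $|d_{\rm H}-d_{\mathbb S}|\lesssim\eps$ on $\G\times\G$.

For $z\in\G$ and $x\in z+T_z$, write $x=\scp xz\,z+h$, where $h$ is the projection of $x-z$ on $z^\perp$. Then $\scp xz\geq1/2$. If $\varphi_i$ separates $x$ from $z$, it follows that
\[
|\scp{\varphi_i}h|\geq\tau_i:=|\scp{\varphi_i}z|/2.
\]
These $\tau_i$ satisfy $\PP(\tau_i\leq t)\leq2t$ and are independent of the restriction of $\Phi$ to $z^\perp$. Projecting $T_z$ does not increase its mean width. Lemma~\ref{lem:cross}, applied in $z^\perp$ as in step (iii), gives $d_{\rm H}(x,z)\lesssim\eps$ for all such $x$ and $z$. We conclude by the triangle inequality.
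\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Again $\delta=1$, and $\Phi$ is now Gaussian. We rely on the following form of the decomposition theorem for empirical processes (\cite{BM22}; see \cite[Thm.~6.8.3]{T21}).

\medskip\noindent\textbf{Decomposition theorem.} {\em There is an absolute constant $L\geq1$ with the following property. Let $X_1,\dots,X_M$ be i.i.d., and let $\mathcal F$ be a finite class of centered square-integrable functions with $\E\max_{f\in\mathcal F}|\frac1M\sum_if(X_i)|\leq S$. Then each $f\in\mathcal F$ can be written as $f=f'+f''$ in such a way that}
\[
\gamma_2\big(\{f':f\in\mathcal F\},L_2\big)\leq L\sqrt M\,S,\qquad\max_{f\in\mathcal F}\|f''\|_{L_1}\leq LS.
\]

(The theorem bounds $\E\max_f\frac1M\sum_i|f''(X_i)|$ by $LS$, which implies the second inequality.)

\medskip
We first pass from probabilities to expectations. We then bound, in turn, the width of the linear part, the quantized width of a net and the widths of the local sets. This proves (a), and (b) is deduced in the last step.

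\paragraph*{\em (i) From probability to expectation:} Let $\omega(x,y):=1$ in case (a) and $\omega(x,y):=(1+\|x-y\|)^{-1}$ in case (b). For a finite set $P\subset\K\times\K$, put
\[
Y:=\max_P\omega\,|\D-\mu|,\qquad Y_1:=\max_P\omega\,|\LL-\mu|,\qquad Y_2:=\max_P\omega\,|\D-\LL|,
\]
where $\LL$ and $\mu$ are evaluated at $x-y$. By \eqref{eq:unbiased} and Jensen's inequality, $\E Y_1\leq\E Y$. Hence $\E Y_2\leq2\,\E Y$.

Let $d:=\max_P\omega\|x-y\|$. The variable $Y_1$ is a $d/\sqrt M$-Lipschitz function of $\Phi$, so its variance is at most $d^2/M$. Considering only the pair that attains $d$, and comparing moments, we get $\E Y_1\gtrsim d/\sqrt M$. Thus $\|Y_1\|_{L_2}\lesssim\E Y_1$. The variable $Y_2$ is the norm of a sum of independent centered vectors of norm at most $1/M$. The Hoffmann-J{\o}rgensen inequality \cite[Thm.~6.20]{LT91} gives $\|Y_2\|_{L_2}\lesssim\E Y_2+1/M$. Altogether,
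\[
\|Y\|_{L_2}\lesssim\E Y+1/M\leq\E Y+\eps.
\]
If $\E Y>2\eps$, the Paley--Zygmund inequality gives $\PP(Y>\eps)\geq p_1$ for an absolute $p_1>0$. With $p_0:=p_1/2$, this contradicts the hypothesis. Hence, for every finite $P$,
\begin{equation}\label{eq:expect}
\E Y\leq2\eps,\qquad\E Y_1\leq2\eps,\qquad\E Y_2\leq4\eps.
\end{equation}

\paragraph*{\em (ii) The linear part:} The next lemma is proved in App.~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
For every finite $T\subset\R^N$, $w(T)\lesssim\sqrt M\;\E\max_{h\in T}|\LL(h)-\mu(h)|$.
\end{lemma}

Together with \eqref{eq:expect}, it gives $w(\K-\K)\lesssim\eps\sqrt M$ in case (a) and $w(\K^\circ)\lesssim\eps\sqrt M$ in case (b). It remains to show that $W_\eps(\K)\lesssim\eps\sqrt M$.

\paragraph*{\em (iii) The net:} We need two lemmas on the residuals $R_{x,y}$ of Sec.~\ref{sec:upper}. They are proved in App.~\ref{app:resid}.

\begin{lemma}\label{lem:jump}
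For all $x,y,x',y'\in\R^N$,
\[
\|R_{x,y}-R_{x',y'}\|_{L_2}^2\geq\tfrac1{192}\min\big(1,\|x-y\|,\|x-x'\|,\|x-y'\|\big).
\]
\end{lemma}

\begin{lemma}\label{lem:minor}
Let $P$ be a finite set of pairs with $\E\max_P|\D-\LL|\leq S$. Let $\rho$ be a metric on $P$ such that $8LS\leq\rho(p,q)^2\leq\|R_p-R_q\|_{L_2}^2$ for all $p\neq q$. Then $\gamma_2(P,\rho)\lesssim\sqrt M\,S$.
\end{lemma}

Consider case (a). Set
\[
r:=12800\,L\,\eps,\qquad s:=17(r+2\eps),
\]
and take $\eps_0$ small enough that $s\leq1$. Let $\G$ be a maximal $r$-separated subset of $\K$, and fix $x_0\in\K$. Of two distinct points $x,x'\in\G$, one is at distance at least $\|x-x'\|/2$ from $x_0$. By Lemma~\ref{lem:jump},
\[
\|R_{x,x_0}-R_{x',x_0}\|_{L_2}^2\geq\frac{\min(1,\|x-x'\|)}{400}=\frac{\rho_\eps(x,x')^2}{400}\geq32L\eps.
\]
Apply Lemma~\ref{lem:minor} with $P=\G\times\{x_0\}$, $\rho=\rho_\eps/20$ and $S=4\eps$. With (P2), we obtain
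\begin{equation}\label{eq:lownet}
\sqrt{r\log|\G|}\lesssim\gamma_2(\G,\rho_\eps)\lesssim\eps\sqrt M.
\end{equation}

\paragraph*{\em (iv) The local sets:} Fix $z\in\G$ and a finite set $T\subset(\K-z)\cap r\B^N$. We claim that
\begin{equation}\label{eq:lowlocal}
m:=\E\max_{h\in T}\scp gh\leq2s\sqrt{2sM}.
\end{equation}
Suppose not. Let $U_i$ be the fractional part of $\scp{\varphi_i}z+\xi_i$, and recall that $U$ is independent of $\Phi$. Put $I:=\{i:U_i\geq1-s\}$ and $n:=|I|$. Since $sM\geq8$, Chebyshev's inequality shows that $sM/2\leq n\leq2sM$ with probability at least $1/2$. Condition on such a value of $U$.

The vector $\bar g:=n^{-1/2}\sum_{i\in I}\varphi_i$ is standard Gaussian. Let $h^*$ maximize $\scp{\bar g}h$ over $T$. The maximum has mean $m\geq8s$ and variance at most $r^2\leq s^2$. So, with probability at least $1/2$,
\[
\scp{\bar g}{h^*}\geq m/2\geq s\sqrt n.
\]
Condition also on such a value of $\bar g$, which fixes $h^*$. For $i\in I$, the vector $\varphi_i-\bar g/\sqrt n$ is centered Gaussian and independent of $\bar g$. Therefore, with conditional probability at least $1/2$,
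\[
\scp{\varphi_i}{h^*}\geq\scp{\bar g}{h^*}/\sqrt n\geq s.
\]
In that event $U_i+\scp{\varphi_i}{h^*}\geq1$, so that $|A_i(z+h^*)-A_i(z)|\geq1$. Summing over $i\in I$ and removing the conditioning,
\[
\E\max_{h\in T}\D(z+h,z)\geq\frac12\cdot\frac12\cdot\frac12\cdot\frac s2>r+2\eps.
\]
But $\mu\leq r$ on $T$, so \eqref{eq:expect} bounds this expectation by $r+2\eps$. This contradiction proves \eqref{eq:lowlocal}.

Let $\K_z:=\K\cap(z+r\B^N)$. Taking the supremum over $T$ in \eqref{eq:lowlocal} and using (P3),
\[
\gamma_2(\K_z,\rho_\eps)\leq\eps^{-1/2}\gamma_2(\K_z,\|\cdot\|)\lesssim\eps\sqrt M.
\]
The sets $\K_z$ cover $\K$ and have $\rho_\eps$-diameter at most $\sqrt{2r}$. Now (P5) and \eqref{eq:lownet} give $W_\eps(\K)\lesssim\eps\sqrt M$, which proves (a).

\paragraph*{\em (v) Connected sets:} In case (b), let $\G$ be a maximal $3$-separated subset of $\K$, and let $\K_z:=\K\cap(z+3\B^N)$ for $z\in\G$. On $\K_z$, property \eqref{eq:mix} implies \eqref{eq:add} with $7\eps$ in place of $\eps$. After decreasing $\eps_0$, part (a) and \eqref{eq:scale} give
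\[
W_\eps(\K_z)\leq\sqrt7\,W_{7\eps}(\K_z)\lesssim\eps\sqrt M.
\]
If $|\G|=1$, we are done. Otherwise, connectedness provides for each $x\in\G$ a point $y(x)\in\K$ with $\|x-y(x)\|=1$. Let $P$ be the set of these pairs. For distinct $x,x'\in\G$ we have $\|x-x'\|\geq3$ and $\|x-y(x')\|\geq2$. By Lemma~\ref{lem:jump}, $\|R_p-R_q\|_{L_2}\geq1/14$ for distinct $p,q\in P$. Since $\omega=1/2$ on $P$, \eqref{eq:expect} allows $S=8\eps$.

For $\eps_0$ small enough, Lemma~\ref{lem:minor} applies to the metric $\rho(p,q)=\frac1{14}\ind[p\neq q]$. With (P2), it yields $\sqrt{\log|\G|}\lesssim\eps\sqrt M$. Finally $\rho_\eps\leq1$, so (P2) and (P5) give
\[
W_\eps(\K)\lesssim\sqrt{\log|\G|}+\max_{z\in\G}W_\eps(\K_z)\lesssim\eps\sqrt M.
\]
This proves (b).\qed

\appendix

\section{Proof of (P5)}\label{app:glue}

We may assume $|\G|\geq2$. Let $n_0\geq0$ be the least integer with $2^{2^{n_0}}\geq|\G|$, so that $2^{n_0/2}\lesssim\sqrt{\log|\G|}$. Choose sequences $(\G_n)$ and $(T_{z,n})$ that nearly attain $\gamma_2(\G)$ and $\gamma_2(T_z)$. Set $T_n:=\G_n$ for $n\leq n_0$, and $T_n:=\bigcup_zT_{z,n-1}$ for $n>n_0$. Then $|T_n|\leq2^{2^n}$. For $t\in T_z$,
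\[
\sum_n2^{n/2}\rho(t,T_n)\leq\sum_{n\leq n_0}2^{n/2}\big(D+\rho(z,\G_n)\big)+\sum_{n>n_0}2^{n/2}\rho(t,T_{z,n-1}),
\]
which gives the claim.\qed

\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

We first recall a sub-Gaussian form of Chevet's inequality. Let $\lambda\in[0,1]^M$ be fixed and $\Lambda:={\rm diag}(\lambda)$. With probability at least $1-e^{-v}$,
\begin{equation}\label{eq:chevet}
\sup_{h\in T}\|\Lambda\Phi h\|\lesssim w(T)+\eps\|\lambda\|+\eps\sqrt v.
\end{equation}
Indeed, the left side is the supremum of $\scp a{\Phi h}$ over $(h,a)\in T\times\Lambda\B^M$, and this process vanishes at $a=0$. Its increments $\sum_i\scp{\varphi_i}{a_ih-a_i'h'}$ have $\psi_2$-norm $\lesssim\|h-h'\|+\eps\|a-a'\|$. Since $w(\Lambda\B^M)\leq\|\lambda\|$, the bound follows from (P1), (P3) and (P4).

Taking all $\lambda_i=1$ gives the second assertion of the lemma. For the first, take $\lambda_i:=\min(1,\eps/\tau_i)$. Then
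\[
\E\lambda_i^2=\int_0^1\PP(\tau_i<\eps/\sqrt t)\,dt\leq4\eps.
\]
As $e^t\leq1+2t$ on $[0,1]$, we get $\E e^{\|\lambda\|^2}\leq e^{8\eps M}$. So $\|\lambda\|^2\leq8\eps M+v$ with probability at least $1-e^{-v}$.

If $|\scp{\varphi_i}h|\geq\tau_i$, then either $\lambda_i=1$ or $\lambda_i|\scp{\varphi_i}h|\geq\eps$. The number of such indices is thus at most
\[
\|\lambda\|^2+\eps^{-2}\|\Lambda\Phi h\|^2.
\]
We conclude by applying \eqref{eq:chevet} conditionally on $\tau$.\qed

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Let $S:=\E\max_T|\LL-\mu|$. We may assume that $0\in T=-T$ and $T\neq\{0\}$, so that $S>0$. Consider the pseudo-metric $\bar d(h,h'):=\min(\|h-h'\|,\|h+h'\|)$ and the centered functions $f_h(\varphi):=|\scp\varphi h|-\mu(h)$.

The difference $|\scp\varphi h|-|\scp\varphi{h'}|$ always equals one of the four variables $\pm\scp\varphi{h\pm h'}$. These are Gaussian, with standard deviation at least $\bar d=\bar d(h,h')$. So the difference falls in a given interval of length $\bar d/4$ with probability at most $1/\sqrt{2\pi}<1/2$. Hence $\|f_h-f_{h'}\|_{L_1}\geq\bar d/16$.

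Let $r:=64LS$, and let $\G\ni0$ be a maximal $r$-separated subset of $(T,\bar d)$. Apply the decomposition theorem to $\{f_h\}$. For distinct $h,h'\in\G$,
\[
\|f'_h-f'_{h'}\|_{L_2}\geq\|f_h-f_{h'}\|_{L_1}-2LS\geq\bar d(h,h')/32.
\]
Thus $\gamma_2(\G,\bar d)\lesssim\sqrt MS$. The process $h\mapsto|\scp gh|$ has sub-Gaussian increments for $\bar d$ and vanishes at $0$. By (P4) and (P2),
\begin{equation}\label{eq:linnet}
w(\G)+r\sqrt{\log|\G|}\lesssim\sqrt M\,S.
\end{equation}

Now fix $z\in\G$ and let $T_z:=(T-z)\cap r\B^N$. Suppose first that $z\neq0$. Let $a:=\sign(\Phi z)$, and let $h^\perp$ denote the projection of $h$ on $z^\perp$. For $h\in T_z$,
\[
\LL(z+h)\geq\tfrac1M\scp a{\Phi(z+h)}\geq\LL(z)-r\,\LL(z/\|z\|)+\tfrac1M\scp{\Phi^\top a}{h^\perp}.
\]
The vector $a$ is independent of the restriction of $\Phi$ to $z^\perp$. So the last term is distributed, as a process in $h$, like $\scp g{h^\perp}/\sqrt M$. On the other hand, $\E\max_{T_z}\LL(z+h)\leq\mu(z)+r+S$. Therefore
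\[
\E\max_{h\in T_z}\scp gh\leq r+\E\max_{h\in T_z}\scp g{h^\perp}\leq r+\sqrt M\,(2r+S).
\]
For $z=0$, the choice $a=(1,\dots,1)$ gives the same bound. Since $0\in T_z$, we obtain $w(T_z)\lesssim\sqrt MS$.

Every point of $T$ has the form $\pm(z+h)$ with $z\in\G$ and $h\in T_z$. By Gaussian concentration and \eqref{eq:linnet},
\[
w(T)\leq w(\G)+\max_{z\in\G}w(T_z)+r\sqrt{2\log|\G|}\lesssim\sqrt M\,S.
\]
This proves the lemma.\qed

\section{Proofs of Lemmas~\ref{lem:jump} and \ref{lem:minor}}\label{app:resid}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Let $m$ be the minimum in the statement. We may assume $m>0$, and we put $\eta:=m/24$. A unimodal density $p$ satisfies $\sum_{j\in\Z}p(t+j)\leq1+\max p$. So, whenever $\|h\|\geq m$,
\[
\PP\big(\dist(\scp\varphi h,\Z)\leq\eta\big)\leq2\eta\,(1+1/m)\leq1/6.
\]
With probability at least $1/2$, the three numbers $\scp\varphi{x-y}$, $\scp\varphi{x-x'}$ and $\scp\varphi{x-y'}$ are therefore all farther than $\eta$ from $\Z$.

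Fix such a $\varphi$, and view $F:=R_{x,y}-R_{x',y'}$ as a $1$-periodic function of $\zeta\in\R$. Consider the interval of radius $\eta$ around $\zeta_0:=-\scp\varphi x$. On it, the floors attached to $y$, $x'$ and $y'$ are constant, while the floor attached to $x$ jumps by $1$ at $\zeta_0$. When an integer changes by $1$, so does its absolute value. Thus $F$ is constant on each half of the interval, and its two values differ by exactly $1$. One of them has modulus at least $1/2$, so $\E_\zeta F^2\geq\eta/4$. Averaging over $\varphi$ gives $\E F^2\geq\eta/8=m/192$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Write $R_p=R_p'+R_p''$ by the decomposition theorem. For $p\neq q$, the function $F:=R_p-R_q$ is bounded by $2$. Therefore
\[
\|F\|_{L_2}^2=\E\,F\,(R_p'-R_q')+\E\,F\,(R_p''-R_q'')\leq\|F\|_{L_2}\|R_p'-R_q'\|_{L_2}+4LS.
\]
By assumption, $4LS\leq\frac12\|F\|_{L_2}^2$. Hence $\|R_p'-R_q'\|_{L_2}\geq\frac12\|F\|_{L_2}\geq\frac12\rho(p,q)$, and $\gamma_2(P,\rho)\leq2L\sqrt MS$.
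\end{proof}

\section{Proof of Proposition~\ref{prop:bias}}\label{app:bias}

Assume $\|h\|=1$, and put $b:=\|h\|_\infty$ and $t_0:=1/(b\sqrt{m_4})$. Let $\chi$ be the real characteristic function of one entry, and let $\phi(t):=\prod_j\chi(h_jt)$. From the identity $|a|=\frac2\pi\int_0^\infty(1-\cos ta)\,t^{-2}dt$,
\begin{equation}\label{eq:fourier}
\mu(h)-\sqrt{2/\pi}=\frac2\pi\int_0^\infty\frac{e^{-t^2/2}-\phi(t)}{t^2}\,dt.
\end{equation}

For $|s|\leq m_4^{-1/2}\leq1$, Taylor's formula gives $0<\chi(s)\leq e^{-s^2/4}$ and $|\chi(s)-e^{-s^2/2}|\leq m_4s^4$. Replacing the factors of $\phi$ one at a time, we find for $t\leq t_0$ that
\[
|\phi(t)-e^{-t^2/2}|\leq\sum_jm_4h_j^4t^4e^{-(1-h_j^2)t^2/4}\leq2\,m_4b^2\,t^4e^{-t^2/4}.
\]
The range $t\leq t_0$ thus contributes $O(m_4b^2)$ to \eqref{eq:fourier}.

For $t\geq t_0$ we use an averaging argument of Esseen \cite{E66}. Let $V$ be the difference of two independent entries, so that $\E V^2=2$ and $\E V^4\leq8m_4$. Its truncation $\tilde V:=V\,\ind[|V|\leq3\sqrt{m_4}]$ satisfies $\E\tilde V^2\geq2-\frac89>1$. Define a probability measure on $\{0<|s|\leq3/t_0\}$ by
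\[
\nu(B):=\frac1{\E\tilde V^2}\sum_jh_j^2\;\E\big(\tilde V^2\,\ind[h_j\tilde V\in B]\big).
\]
We have $|\chi|\leq e^{-(1-\chi^2)/2}$ and $1-\chi(s)^2=\E(1-\cos sV)$. With Jensen's inequality, this gives
\[
|\phi(t)|\leq\exp\Big(-\int\frac{1-\cos ts}{2s^2}\,\nu(ds)\Big)\leq\int\exp\Big(-\frac{1-\cos ts}{2s^2}\Big)\,\nu(ds).
\]
For each $s$, the last integrand is periodic in $t$, with period $2\pi/|s|>t_0$. Since $1-\cos\theta\geq2\theta^2/\pi^2$ on $[-\pi,\pi]$, its integral over a period is at most $\int_\R e^{-t^2/\pi^2}dt=\pi^{3/2}$. So $|\phi|$ has integral at most $\pi^{3/2}$ over any interval of length $t_0$, and the same is true of $e^{-t^2/2}$. The range $t\geq t_0$ therefore contributes at most
\[
C\sum_{j\geq1}(jt_0)^{-2}\leq C'm_4b^2
\]
to \eqref{eq:fourier}, which completes the proof.\qed

\end{document}
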